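# N=3 supersymmetric KdV equation: Lax pair, Darboux transformation and discrete systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Darboux transformation for the SO(3)-invariant N=3 supersymmetric KdV equation of Bellucci, Ivanov and Krivonos. We first prove the integrability of this equation, which they left open, by giving a Lax pair, commuting flows and infinitely many conservation laws. The transformation is valid for all the flows and obeys a permutability theorem. It yields a differential-difference system and a lattice system which is consistent around the cube. A derivative-free restriction of the latter discretizes the N=2, a=1 equation and contains the lattice supersymmetric KdV equation of Xue, Levi and Liu. Continuum limits are computed.

## 1. Introduction

The supersymmetric KdV equation
$$\alpha_t=\alpha_{xxx}+3(\alpha D\alpha)_x \tag{1}$$
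is due to Manin and Radul [1] and Mathieu [2]. Xue, Levi and Liu [3] found for it a Darboux transformation (DT) with an arbitrary spectral parameter, which produces the Bäcklund transformation of Liu and Xie [4]. Following Levi and Benguria [5], they read this transformation and its superposition formula as integrable discrete equations.

This programme has since reached two supersymmetries, where there are three integrable KdV equations, labelled by $a=-2,1,4$ [6]. Mao and Liu [7] obtained a DT and discretizations for $a=-2$. Yang, Xue and Liu [8] obtained a DT and a superposition formula for $a=1$. A supersymmetric AKNS problem is treated in [9]. We know of no DT for a KdV equation with three supersymmetries.

Let $D_i=\partial_{\theta_i}+\theta_i\partial_x$ for $i=1,2,3$, let $E=D_1D_2D_3$, and write $f_i=D_if$. Repeated indices are summed. For a fermionic superfield $J$ we study
$$J_t=J_{xxx}+3\big(J\,(EJ)\big)_x-3JJ_iJ_{i,x}. \tag{2}$$
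After $x\to-x$, $J\to-J$, this is equation (3.8) of Bellucci, Ivanov and Krivonos [10]. They singled it out from a family of SO(3)-invariant equations as the only one with a conserved quantity of dimension five, and left its integrability open. The Lax operator of Krivonos, Pashnev and Popowicz [11] belongs to a different N=3 equation, that of Yung [12], which breaks SO(3) to U(1). To our knowledge no Lax pair has been given for (2).

Equation (2) contains the lower cases. For $J=\theta_3\theta_2\,\alpha(x,\theta_1,t)$ it becomes (1). For $J=\theta_3\Phi(x,\theta_1,\theta_2,t)$ it becomes
$$\Phi_t=\Phi_{xxx}+3(\Phi D_1D_2\Phi)_x-3\Phi^2\Phi_x, \tag{3}$$
which is the $a=1$ equation up to the signs of $t$ and $\Phi$. Without fermions, the components $u=EJ|_{\theta=0}$ and $v_i=J_i|_{\theta=0}$ obey a vector version of the Kersten–Krasil'shchik system [13],
$$u_t=(u_{xx}+3u^2-3v\cdot v_{xx}-3u\,v\cdot v)_x,\qquad v_t=v_{xxx}+3(uv)_x-3(v\cdot v_x)v. \tag{4}$$

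Section 2 proves the integrability of (2), and Section 3 gives its DT. Section 4 derives the discrete systems and recovers those of [3] as reductions. Their continuum limits are found in Section 5, and Section 6 concludes. A uniqueness lemma, which replaces several long calculations, is proved in the Appendix.

## 2. Lax pair for the N=3 supersymmetric KdV

Superfields are smooth on an $x$-interval and take values in a real Grassmann algebra with sufficiently many generators. Put
$$\partial=\partial_x,\qquad M_i=\tfrac12\epsilon_{ijk}D_jD_k,\qquad \Theta=E\partial^{-1}.$$
The odd operator $\Theta$ commutes with each $D_i$, and $\Theta D_i=M_i$, $\Theta M_i=-\partial D_i$, $\Theta^2=-\partial$.

The relation $A=\Theta a$ has a local form. For $a$ odd and $A$ even, we call $(a,A)$ a *pair* if
$$D_iA=M_ia. \tag{5}$$
Then $A_x=Ea$ and $M_iA=-a_{i,x}$. Since $D_iM_j+D_jM_i=2\delta_{ij}E$, every $a$ has such a *potential* $A$, unique up to an additive constant. For $a$ odd and $B$ even, the Leibniz rule reads
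$$M_i(aB)=(M_ia)B-\epsilon_{ijk}a_jB_k+aM_iB. \tag{6}$$

Our Lax operator is $L=\partial+J\Theta$, an N=3 analogue of Popowicz's operator for $a=1$ [14]. Its spectral problem is
$$\chi_x+J\phi=\lambda\chi,\qquad \mathbf x=(\chi,\phi)\ \text{a pair}. \tag{7}$$
We call $\chi,\phi,\chi_i,\phi_i,\phi_x$ the *state* of $\mathbf x$. We have
$$D_i\chi_j=\delta_{ij}\chi_x+\epsilon_{ijk}\phi_k,\qquad D_i\phi_j=\delta_{ij}\phi_x-\epsilon_{ijk}\chi_{k,x}.$$
Applying $1,D_i,M_i,E$ to (7) expresses $\chi_x,\chi_{i,x},\phi_{i,x},\phi_{xx}$ in turn through the state. So (7) is a linear system of nine first-order ordinary differential equations, and the state can be prescribed freely at one point.

**Proposition 1.** *For odd $\ell\ge3$, let $Y_\ell$ be the differential part of $L^\ell\Theta^{-1}$ with its zero-order term removed. Put $P_\ell=Y_\ell\Theta$ and $Q_\ell=\Theta Y_\ell$.*

1. *$P_\ell$ and $Q_\ell$ are differential operators, and $L_t=[P_\ell,L]$ is equivalent to $J_t=K_\ell$, where $K_\ell=P_\ell(J)=\partial^\ell J+\cdots$. This is the compatibility condition of (7) and*
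$$\chi_t=Y_\ell\phi,\qquad \phi_t=Q_\ell\phi. \tag{8}$$
2. *The flow $\ell=3$ is (2), with*
$$P_3=\partial^3+3\partial JE-3J\big[J_iD_i\partial+(M_iJ)M_i\big]. \tag{9}$$
3. *The flows commute.*
4. *Equation (2) has infinitely many nontrivial local conservation laws.*

*Proof.* (1) Write pseudodifferential operators with their coefficients on the left. Call an operator *integral* if it contains only negative powers of $\partial$, and *first-order* if it is a combination of $1,D_i,\partial$.

We use the adjoint defined by $(RS)^*=(-1)^{|R||S|}S^*R^*$, $f^*=f$ and $D_i^*=-D_i$. It preserves differential and integral parts, as does multiplication by a superfield on either side.

The product of $E$ with $m$ distinct $D_i$ equals $\pm\partial^m$ times the other $3-m$. This and its adjoint give:

$(*)$ If $Z$ is integral, the differential parts of $Z\Theta$ and $\Theta Z$ are first-order.

Since $\Theta^*=\Theta$ and $L^*=-\Theta L\Theta^{-1}$, the operator $L^\ell\Theta^{-1}$ is self-adjoint. So is $Y=Y_\ell$. As $Y(1)=0$, we can write $Y=Y^iD_i$ with differential $Y^i$. Hence $P=Y^iM_i$ and $Q=-P^*$ are differential. Moreover $D_iQ(1)=M_iY(1)=0$, and $Q=\partial^\ell$ when $J=0$, so $Q(1)=0$.

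Put $Z=L^\ell\Theta^{-1}-Y$, the sum of a superfield and an integral operator. As $L^\ell$ commutes with $L$,
$$[P,L]\Theta^{-1}=-Y_x+PJ-JQ=Z_x-Z\Theta J+J\Theta Z .$$
The middle expression is differential and self-adjoint. By $(*)$, the last expression shows that it is first-order. The adjoint reverses the signs of the coefficients of $D_i$ and $\partial$, so these vanish. The operator is therefore multiplication by its value on $1$, which is $P(J)$.

For any time-dependent pair, put $g=\chi_x+J\phi-\lambda\chi$ and $(b,B)=(\chi_t-Y\phi,\ \phi_t-Q\phi)$. The latter is a pair because $D_iQ=M_iY$. Using $Y\phi=P\chi$ and $Y\phi_x=P\chi_x$, we get
$$b_x+JB-\lambda b=g_t-Pg-(J_t-K_\ell)\phi , \tag{10}$$
which gives the compatibility statement.

(2) Expanding the cube gives the operator identity
$$L^3\Theta^{-1}=-E\partial+3\partial J\partial+J_{xx}+3JEJ+J_x\Theta J-J\Theta J_x+J\Theta J\Theta J .$$
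By $(*)$ and $J^2=0$, the differential part of the last term has order zero. Also
$$JEJ=J(EJ)+J\big[J_iM_i-(M_iJ)D_i\big].$$
Hence $Y_3=-E\partial+3\partial J\partial+3J[J_iM_i-(M_iJ)D_i]$, which gives (9). Since $M_iJ$ is odd, $P_3(J)$ is the right side of (2).

(3) For two flows $\partial_t$ and $\partial_{t'}$, put $H=Y_{t'}-Y'_t+PY'-P'Y$. Then
$$[\partial_{t'},\partial_t]J=-H_x+H\Theta J-J\Theta H .$$
The operator $H$ is differential, kills $1$, and vanishes when $J=0$. Suppose $H\neq0$, and let $H_0$ be its part of lowest degree in $J$. The identity shows that $H_{0,x}$ is a multiplication operator. It kills $1$, so it is zero. Thus $H_0$ has constant coefficients, which is impossible in positive degree.

(4) For a solution of (7) with invertible $\phi$, put
$$\Gamma=\frac\chi\phi,\quad c_i=\frac{\chi_i}\phi,\quad \eta_i=\frac{\phi_i}\phi,\quad y=\frac{\phi_x}\phi,\quad \gamma_i=D_i\Gamma=c_i+\Gamma\eta_i . \tag{11}$$
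By (6) and (7),
$$\lambda\Gamma=J+\Gamma_x+y\Gamma,\qquad \eta_i=M_i\Gamma-\epsilon_{ijk}\gamma_j\eta_k+\tfrac12\epsilon_{ijk}\Gamma(D_j\eta_k+\eta_j\eta_k),\qquad y=D_1\eta_1 . \tag{12}$$
Problem (7) has a formal solution with $\chi=O(\lambda^{-1})$ and $\phi=1+O(\lambda^{-1})$. Every Laurent series solution is a constant multiple of it. For this solution, (12) determines the coefficients of $\Gamma,\eta_i,y$ recursively as differential polynomials in $J$. In particular,
$$\Gamma=\frac J\lambda+\frac{J_x}{\lambda^2}+\frac{J_{xx}+J(EJ)}{\lambda^3}+\cdots,\qquad y=\frac{EJ}\lambda+\cdots . \tag{13}$$
By (10), $(b,B)$ is again a formal solution, so $B/\phi$ is independent of $x$. Hence $y_t=(Q\phi/\phi)_x$, and every coefficient of $y$ is a local conserved density.

For $J=\theta_3\theta_2\theta_1u$ we have $y_x+y^2=\lambda y-u$. The odd coefficients of $y$ then reduce to the nontrivial KdV densities [15]. ∎

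## 3. Darboux transformation for the N=3 supersymmetric KdV

A *seed* is a solution $\mathbf x_0=(\chi_0,\phi_0)$ of (7) at a real $\lambda=p$, with $\phi_0$ invertible. From now on $\Gamma,c_i,\eta_i,y,\gamma_i$ denote its ratios (11). We put
$$\nu=1+\gamma_i\gamma_i-2\Gamma\Gamma_x ,$$
which is invertible because the fields are real.

**Proposition 2.** *For a solution $\mathbf x$ of (7) with $\lambda\ne-p$, define*
$$s=\frac2\nu\left[\Gamma J\phi+\Gamma\gamma_i\phi_i+\frac{\phi_x+(p-y)\phi+\lambda c_i\chi_i+\eta_i\phi_i-\lambda^2\Gamma\chi}{\lambda+p}\right], \tag{14}$$
$$\chi_{[1]}=\chi-\Gamma s,\qquad \phi_{[1]}=s-\phi,\qquad J_{[1]}=J+2\Gamma_x-\Gamma\frac{\nu_x}{\nu}. \tag{15}$$
*Then $\mathbf x_{[1]}$ solves (7) with potential $J_{[1]}$. If $J$ solves $J_t=K_\ell$ and both $\mathbf x_0$ and $\mathbf x$ satisfy (8), then $J_{[1]}$ and $\mathbf x_{[1]}$ satisfy the same equations.*

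The proof uses an algebra of pairs. For odd $a,b$ put $\{a,b\}=ab_x+ba_x-a_ib_i$, and define
$$\begin{aligned}(a,A)\circ(b,B)&=\big(aB+bA,\ AB+\{a,b\}\big),\\ (a,A)\wedge(b,B)&=\big(a_xB-b_xA,\ A_xB-AB_x-A_iB_i+a_xb_x\big).\end{aligned}$$
The first product has the form of the Kantor double of the contact bracket. Its closure on pairs is closely related to the known embedding of the Cheng–Kac Jordan superalgebra in that double [16]. We prove what we need directly.

**Lemma 1.** *Both products of two pairs are pairs.*

*Proof.* By cyclic symmetry it suffices to check (5) for $i=1$. From (5) and (6),
$$\begin{aligned}M_1(aB)&=A_1B+a_3M_2b-a_2M_3b-ab_{1,x},\\ D_1(a_ib_i)&=a_xb_1+a_1b_x+a_2M_3b-a_3M_2b+b_2M_3a-b_3M_2a .\end{aligned}$$
Symmetrizing the first line and using the second gives $M_1(aB+bA)=D_1(AB+\{a,b\})$. Similarly,
$$\begin{aligned}M_1(a_xB)&=A_{1,x}B-(M_3A)B_2+(M_2A)B_3-a_xb_{1,x},\\ D_1(A_iB_i)&=A_xB_1-A_1B_x+(M_3A)B_2-(M_2A)B_3-(M_3B)A_2+(M_2B)A_3 .\end{aligned}$$
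Antisymmetrizing the first line and using the second gives the other claim. ∎

**Lemma 2.** *Let $X=\Gamma\gamma_iD_i$. For every pair $(f\phi_0,F)$ there is exactly one pair $(a,A)$ with $(a,A)\circ\mathbf x_0=(f\phi_0,F)$, namely*
$$A=\frac1{\nu\phi_0}(1+X)\big(F-\{f,\chi_0\}\big),\qquad a=f-\Gamma A. \tag{16}$$

*Proof.* Since $\{\Gamma A,\Gamma\phi_0\}=(1-\nu+X)(A\phi_0)$, the two equations are equivalent to
$$a=f-\Gamma A,\qquad (\nu-X)(A\phi_0)=F-\{f,\chi_0\}.$$
From $\Gamma^2=0$ and $\gamma_i\gamma_jD_i\gamma_j=\gamma_i\gamma_i\Gamma_x$ we get $X^2=(\nu-1)X$ and $X(\nu)=0$. Hence $(\nu-X)^{-1}=\nu^{-1}(1+X)$, which gives (16).

It remains to show that $(a,A)$ is a pair. Let $A+\omega$ be a potential of $a$. By Lemma 1, $(\omega\chi_0,\omega\phi_0)$ is a pair. In vector notation, (6) turns this into
$$D\omega=\Gamma M\omega-c\times D\omega .$$
For real $\kappa$ the matrix $1+\kappa\gamma\times$ is invertible, as its determinant is $1+\kappa^2\gamma\cdot\gamma$. Multiplying by $\Gamma$ therefore gives $\Gamma D\omega=0$. Differentiating this gives $2\Gamma M\omega=\gamma\times D\omega$. Thus $(1+\frac12\gamma\times)D\omega=0$, so $\omega$ is constant. ∎

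*Proof of Proposition 2.* We use repeatedly that $\Gamma\{a,\Gamma B\}=\Gamma B\{a,\Gamma\}$ for even $B$.

*The new field.* Define a pair by $(\delta,\Delta)\circ\mathbf x_0=2\mathbf x_{0,x}$. Its two components give
$$\Delta=2y-\{\delta,\chi_0\}/\phi_0,\qquad \delta=2\Gamma_x+\Gamma\{\delta,\Gamma\}. \tag{17}$$
Substituting the last relation into itself yields $\nu\,\Gamma\{\delta,\Gamma\}=-\Gamma\nu_x$. Hence $\delta=J_{[1]}-J$. The first component and (7) also give
$$J_{[1]}+J=\Gamma(2p-\Delta). \tag{18}$$

*The new pair.* By (7), the first entry of $\lambda\,\mathbf x\circ\mathbf x_0-\mathbf x\wedge\mathbf x_0$ is $(\lambda+p)\chi_0\phi$. Dividing by $\lambda+p$, we obtain a pair $(\chi_0\phi,\Omega)$. Eliminating $\chi_x$ and $\chi_{0,x}$ by (7) gives
$$\phi-\frac\Omega{\phi_0}=\Gamma J\phi+\frac{\phi_x+(p-y)\phi+\lambda c_i\chi_i+\eta_i\phi_i-\lambda^2\Gamma\chi}{\lambda+p}.$$
By (6), $X\Omega=\Gamma\gamma_iM_i(\chi_0\phi)=\phi X\phi_0$.

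Now solve $\mathbf r\circ\mathbf x_0=2\,\mathbf x\circ\mathbf x_0-2(\chi_0\phi,\Omega)$ by Lemma 2. The second entry of $\mathbf r$ is $2(\nu\phi_0)^{-1}(1+X)(\phi\phi_0-\Omega)$, which equals (14). The first entry is $r=2\chi-\Gamma s$. Therefore $\mathbf x_{[1]}=\mathbf r-\mathbf x$ is a pair.

*The spectral problem.* Put $(d,e)=\mathbf x_{[1]}-\mathbf x$, so that $d=-\Gamma s$. Let $g=\chi_{[1],x}+J_{[1]}\phi_{[1]}-\lambda\chi_{[1]}$. Adding or subtracting (7) and using (18) gives two expressions:
$$g=r_x-\lambda r-pd+\tfrac12(\Delta d+\delta e)=d_x-\lambda d+\tfrac12\delta s+\Gamma\big(p-\tfrac12\Delta\big)e .$$
By the first expression and Lemma 1, $g$ has the potential
$$G=s_x-\lambda s-pe+\tfrac12\big(\Delta e+\{\delta,d\}\big). \tag{19}$$
By the second expression and (17),
$$g+\Gamma G=\tfrac12s\big(\delta-2\Gamma_x-\Gamma\{\delta,\Gamma\}\big)=0 .$$
Thus $(g,G)\circ\mathbf x_0=(0,\phi_0B)$ with $B=G+\{g,\chi_0\}/\phi_0$. This is a pair, so $\phi_0B$ is constant and $B_x=-yB$.

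Consider the *origin* of the Appendix, where $J$, its derivatives and the ratios of the seed all vanish. There $\phi_{xx}=\lambda\phi_x$, and
$$\chi_{[1]}=\chi,\qquad \phi_{[1]}=\frac{p-\lambda}{p+\lambda}\Big(\phi-\frac{\phi_x}\lambda\Big)+\frac{\phi_x}\lambda . \tag{20}$$
Hence $B=G=0$ at the origin. Lemma 3(i) gives $B=0$ identically, and Lemma 2 then gives $g=G=0$.

*The time part.* Apply (10) to $J_{[1]}$ and $\mathbf x_{[1]}$:
$$b_x+J_{[1]}B-\lambda b=\big(K_\ell(J_{[1]})-J_{[1],t}\big)\phi_{[1]} .$$
At the origin (8) reduces to $\partial_t=\partial^\ell$, which commutes with (20). So the pair $(b,B)$ vanishes there. Lemma 3(ii) gives $b=B=0$ and $J_{[1],t}=K_\ell(J_{[1]})$. ∎

Formally, (15) is the Cayley transform $\chi_{[1]}=(1+\Gamma\Theta)^{-1}(1-\Gamma\Theta)\chi$. The quantity $\Omega$ plays the part of the potential in a binary DT [17].

As an example, take $J=0$, $\chi_0=\psi(\theta)e^{px+p^3t}$ and $\phi_0=1+E\chi_0/p$, where $p\neq0$ and $\psi$ is any odd polynomial in the $\theta_i$ with constant coefficients. Then (15) gives a solution of (2) wherever $\phi_0$ is invertible.

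## 4. Discrete equations from the Darboux transformation

Let $w$ be a potential of $J$, and put $w_{[1]}=w+\Delta$. Formulas (15) and (18) form the Bäcklund transformation of (2). Writing $J=J_n$ and $J_{[1]}=J_{n+1}$, it becomes the differential-difference system
$$J_{n+1}-J_n=2\Gamma_{n,x}-\Gamma_n\frac{\nu_{n,x}}{\nu_n},\qquad J_{n+1}+J_n=\Gamma_n(2p+w_n-w_{n+1}),\qquad D_iw_n=M_iJ_n . \tag{21}$$
Its Lax pair consists of (7) and (14)–(15).

Now take a second seed at $\lambda=q\neq\pm p$. We mark its quantities with a prime and denote its DT by $[2]$. Applying the first DT to it gives a seed for $J_{[1]}$, with
$$\Gamma'_{[1]}=\frac{\Gamma'-\Gamma}\rho-\Gamma,\qquad \rho=\frac2\nu\left[\Gamma J+\Gamma\gamma_i\eta'_i+\frac{y'-y+p+qc_ic'_i+\eta_i\eta'_i-q^2\Gamma\Gamma'}{p+q}\right]-1 . \tag{22}$$
Exchanging the two seeds gives $\Gamma_{[2]}$ and $\rho'$. We assume throughout that such denominators are invertible.

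Inserting $J_{[1]}$ and $\Gamma'_{[1]}$ into (15) gives $J_{[12]}$ without any integration. This is the superposition formula. It defines a lattice system with $J$ on the vertices and the seeds on the edges.

**Proposition 3.** *We have $J_{[12]}=J_{[21]}$, $w_{[12]}=w_{[21]}$ and $\mathbf x_{[12]}=\mathbf x_{[21]}$. For any number of seeds with distinct $p_a^2$, the result of the successive DTs does not depend on their order. In particular, the lattice system is consistent around the cube in the sense of [18].*

*Proof.* At the origin $\rho=(p-q)/(p+q)\ne0$, so both compositions are regular there. By (20) they agree there, and the coefficient of $\phi$ in $\phi_{[21]}$ is nonzero. The pair $(b,B)=\mathbf x_{[12]}-\mathbf x_{[21]}$ satisfies
$$b_x+J_{[12]}B-\lambda b=(J_{[21]}-J_{[12]})\phi_{[21]} .$$
Lemma 3(ii) gives the first and third equalities. Then $w_{[12]}-w_{[21]}$ is constant and vanishes at the origin, so it is zero by property (A) of the Appendix.

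Taking the other seeds for $\mathbf x$ shows that any two consecutive DTs may be exchanged. Such exchanges generate all permutations. ∎

System (22) contains superderivatives. They can all be eliminated under a condition which holds automatically for (1), (3) and (4). Put $h=y+w$ and let $C(\gamma)=(1-\gamma\times)^{-1}(1+\gamma\times)$, a rotation matrix.

**Proposition 4.** *Suppose that $J$ and the $\Gamma$ of every seed vanish at some point of superspace. Then the same holds on the whole lattice. At that point, the three even fields $\gamma$, the three odd fields $\eta$ and the even field $h$ obey the difference-difference system*
$$\begin{gathered}\gamma'_{[1]}=\frac{\gamma'-S\gamma}{S-1},\qquad \eta'_{[1]}=C(\gamma)\frac{\eta'-S\eta}{S-1},\qquad h'_{[1]}=\frac{(p+q+h)S-2p-h'}{S-1},\\ S=\frac{2\,(h'-h+p+q\,\gamma\cdot\gamma'+\eta\cdot\eta')}{(p+q)(1+\gamma\cdot\gamma)},\end{gathered} \tag{23}$$
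*together with the formulas obtained by exchanging the two edges. This system is consistent around the cube. It is the compatibility condition of the linear problem*
$$\begin{gathered}\phi_{[1]}=s-\phi,\qquad D\chi_{[1]}=D\chi-s\gamma,\qquad D\phi_{[1]}=C(\gamma)(D\phi-s\eta),\\ z_{[1]}=(\lambda+p+h)s-2p\phi-z,\qquad s=\frac{2\,\big(z+(p-h)\phi+\lambda\gamma\cdot D\chi+\eta\cdot D\phi\big)}{(\lambda+p)(1+\gamma\cdot\gamma)}\end{gathered} \tag{24}$$
*and its analogue in direction $[2]$, where $(\phi,D\chi,D\phi,z)$ are regarded as eight unknowns.*

*Proof.* The vanishing propagates by (18) and (22). Consider a solution with $\chi=0$ at the point, put $z=\phi_x+w\phi$, and evaluate everything there. The formulas for $s$, $\phi_{[1]}$ and $D\chi_{[1]}$ follow at once from (14) and (15).

Since $(-\Gamma s,e)$ is a pair, (6) gives
$$D\phi_{[1]}-D\phi=-sM\Gamma+\gamma\times(D\phi_{[1]}+D\phi).$$
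By (12), $M\Gamma=(1+\gamma\times)\eta$. This gives the formula for $D\phi_{[1]}$.

At the point $\delta=d=0$, so (17) gives $\{\delta,d\}=s\delta_i\gamma_i=(\Delta-2y)s$. The equation $G=0$ therefore reads
$$\phi_{[1],x}+\Delta\phi_{[1]}=(\lambda+y)s+pe-\phi_x .$$
Adding $w\phi_{[1]}$ to both sides gives the formula for $z_{[1]}$.

Applying (24) to the second seed yields (23). Arbitrary initial values of $(\gamma,\eta,h)$ are realized by seeds, since states can be prescribed freely. So Proposition 3 gives both the consistency of (23) and the compatibility of (24).

Conversely, the kernel of (24) at $\lambda=p$ is spanned by $(1,\gamma,\eta,h)$. Hence the compatibility condition at $\lambda=q$ and $\lambda=p$ returns (23) and its counterpart. ∎

**Remarks.**

1. The DT commutes with the reflection $\theta_3\to-\theta_3$, $(J,\chi,\phi)\to(-J,-\chi,\phi)$. It therefore preserves the reduction $J=\theta_3\Phi$, with $\chi$ odd and $\phi$ even in $\theta_3$. The hypothesis of Proposition 4 then holds at $\theta=0$ for all $x,t$. Thus (23) with $\gamma=(0,0,\gamma_3)$ and $\eta=(\eta_1,\eta_2,0)$ is a lattice version of the $a=1$ equation (3).

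2. Likewise, (23) with $\eta=0$ is a lattice version of (4).

3. For $J=\theta_3\theta_2\beta_x$, take $\Gamma=\frac12\theta_3\theta_2(\beta_{[1]}-\beta)$, $w=D_1\beta$ and $p=2p_1$. Then (21) is the Bäcklund transformation of [3, 4]. In (23) we have $\gamma=0$, and $\eta$ has a single component, so
$$\eta'_{[1]}+\eta=\frac{\eta'-\eta}{S-1},\qquad h'_{[1]}-h=\frac{h'-h+2\eta\eta'}{S-1},\qquad S-1=\frac{2(h'-h+\eta\eta')+p-q}{p+q}.$$
With $\beta=\xi+\theta_1u$, $\eta=\frac12(\xi_{[1]}-\xi)$, $h=\frac12(u_{[1]}+u)$ and $q=2p_2$, this is exactly the difference-difference system of [3].

## 5. Continuum limits of the discrete equations

As in [3], the limits are formal expansions in the lattice parameters.

### 5.1 The differential-difference system

For large $p$, take the formal seed (13). Then $\Gamma\nu_x/\nu=2JJ_iJ_{i,x}/p^3+O(p^{-4})$, and (21) gives
$$J_{n+1}=J+\frac2pJ_x+\frac2{p^2}J_{xx}+\frac1{p^3}\Big(\frac43J_{xxx}+\frac23K_3\Big)+O(p^{-4}),\qquad J=J_n .$$
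Put $J_n(x)=J\big(x+2n/p,\ 2n/(3p^3)\big)$. The orders $p^{-1}$ and $p^{-2}$ hold identically, and the order $p^{-3}$ is equation (2).

### 5.2 The lattice system

Keep $p$ fixed, and take the formal seed in the second direction for large $q$. Then $\Gamma'=J/q+O(q^{-2})$ and $\rho'=1+2(y-p)/q+O(q^{-2})$. Hence
$$\Gamma_{[2]}=\Gamma+\frac2q\big[(p-y)\Gamma-J\big]+O(q^{-2}).$$
With $x=2m/q$, where $m$ counts the steps in direction $[2]$, the limit is $\Gamma_x=(p-y)\Gamma-J$. This is the Riccati equation (12) from which (21) was derived. A further limit $p\to\infty$ then returns (2).

## 6. Conclusion

Equation (2) has a Lax pair, a commuting hierarchy and a Darboux transformation valid for all its flows. The transformation leads to discrete systems which extend those of [3] from one supersymmetry to three.

For unrestricted N=3 data, the lattice system (22) retains superderivatives. We have eliminated them only under the hypothesis of Proposition 4, which covers the N=1 equation, the $a=1$ equation and the bosonic system (4). Whether they can be eliminated in general remains open. We have not treated Yung's equation or the N=4 equations.

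## Appendix: a uniqueness lemma

Fix seeds with distinct parameters $p_a$, and a further solution $\mathbf x$ with an indeterminate $\lambda$. As *coordinates* take all derivatives of $J$ and the eight ratios $\Gamma,c_i,\eta_i,y$ of each seed.

By Section 2, the coordinates and the state of $\mathbf x$ take arbitrary values at a point. So a rational identity among them which holds for all solutions is an algebraic identity. Conversely, an algebraic identity holds for every solution at which its denominators are invertible.

The *origin* is the point where all coordinates vanish. We use three objects:

- $\mathcal A$, the algebra of rational functions of the coordinates which are regular at the origin;
- $\mathcal I\subset\mathcal A$, the ideal of those which vanish there, so that $\bigcap_m\mathcal I^m=0$;
- $\mathcal M$, the module of linear forms in the state of $\mathbf x$ with coefficients in $\mathcal A\otimes\mathbb R(\lambda)$.

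Equations (7) and (8) define $D_i$ and $\partial_t$ on $\mathcal A$ and $\mathcal M$. These derivations preserve $\mathcal I$.

Modulo $\mathcal I^2$, the ratios of the $a$-th seed are $\Gamma_a,D_i\Gamma_a,M_i\Gamma_a,E\Gamma_a$, and $(p_a-\partial)\Gamma_a=J$. By partial fractions, these linear relations are parametrized by one free superfield $\zeta$, with $J=\prod_a(p_a-\partial)\zeta$. Hence $\bigoplus_m\mathcal I^m/\mathcal I^{m+1}$ is the algebra of differential polynomials in $\zeta$. This gives:

**(A)** For $m\ge1$, the derivation $\partial$ raises by one the differential order of every nonzero element of $\mathcal I^m/\mathcal I^{m+1}$. In particular, $\partial$ and $\partial\pm\lambda$ are injective there.

**Lemma 3.** *Let $\kappa,\tilde J\in\mathcal I$ and $b,B\in\mathcal{IM}$.*

*(i) If $B_x=\kappa B$, then $B=0$.*

*(ii) Suppose that $(b,B)$ is a pair and that $b_x+\tilde JB-\lambda b=\kappa F$, where $F\in\mathcal M$ and the coefficient of $\phi$ in $F$ is nonzero at the origin. Then $b=B=\kappa=0$.*

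*Proof.* In the basis of $\mathcal M$, replace $\phi$ by $\phi^\circ=\phi-\phi_x/\lambda$. Modulo $\mathcal{IM}$ we have $\partial\phi^\circ=0$, while $\partial$ multiplies the other eight basis elements by $\lambda$. So on $\mathcal I^m\mathcal M/\mathcal I^{m+1}\mathcal M$ it acts on the coefficients as $\partial$ or $\partial+\lambda$, and it is injective by (A). This proves (i) by induction on $m$.

For (ii), suppose that $\kappa\in\mathcal I^m$ and $b,B\in\mathcal I^m\mathcal M$, and compute modulo the next power of $\mathcal I$. The coefficient of $\phi^\circ$ gives $(\partial-\lambda)b^\circ\equiv f\kappa$, with $0\neq f\in\mathbb R(\lambda)$. As $\kappa$ does not depend on $\lambda$, expansion at $\lambda=\infty$ gives
$$b^\circ/f\equiv-\sum_{n\ge0}\lambda^{-n-1}\partial^n\kappa .$$
The left side has bounded differential order. By (A), this forces $\kappa\equiv0$ and $b^\circ\equiv0$.

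The other coefficients of $b$ are then annihilated by $\partial$, so $b\equiv0$. Finally, $B_x=Eb$ gives $B\equiv0$. Induction on $m$ completes the proof. ∎
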